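# Solutions of the general Ericksen–Leslie system with initial data in $\mathrm{BMO}^{-1}\times\mathrm{BMO}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Koch–Tataru theorem for the three-dimensional Ericksen–Leslie system with the full Oseen–Frank energy and the full Leslie stress. Small data in $\mathrm{BMO}^{-1}\times\mathrm{BMO}$ generate a global solution, and arbitrary data in $\mathrm{VMO}^{-1}\times\mathrm{VMO}$ generate a local one. The solution is smooth for positive times and unique in the Koch–Tataru class. We assume only that the three Frank constants and the dissipation are positive. The proof extends the freezing coefficient method of [HNSWZZ] to coefficients which are themselves critical, and it applies to a general class of quasilinear parabolic systems.

## 1. Introduction

This paper concerns the Cauchy problem for the Ericksen–Leslie system on $\mathbb R^+\times\mathbb R^3$:
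$$
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla P=\operatorname{div}(\sigma^L+\sigma^E),\qquad \operatorname{div}u=0,\\
d\times(h-\gamma_1N-\gamma_2Ad)=0,\qquad |d|=1,\\
(u,d)|_{t=0}=(u_0,d_0).
\end{cases}\tag{1.1}
$$
It describes a nematic liquid crystal with velocity $u$, director $d$ and pressure $P$; see [E, Le]. We write $(\nabla u)_{ij}=\partial_ju_i$ and $(\operatorname{div}\sigma)_i=\partial_j\sigma_{ij}$. The symmetric and antisymmetric parts of $\nabla u$ are $A$ and $\Omega$, and $N=\partial_td+u\cdot\nabla d-\Omega d$.

The Oseen–Frank energy $W(d,G)$, where $G=\nabla d$, is given by
$$
2W=k_1(\operatorname{div}d)^2+k_2(d\cdot\operatorname{curl}d)^2+k_3|d\times\operatorname{curl}d|^2+(k_2+k_4)\big(\operatorname{tr}(G^2)-(\operatorname{div}d)^2\big).
$$
The molecular field and the stresses are
$$
h_i=\partial_jW_{G_{ij}}-W_{d_i},\qquad \sigma^E_{ij}=-\partial_id_k\,W_{G_{kj}},
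$$
$$
\sigma^L=\alpha_1(d\cdot Ad)\,d\otimes d+\alpha_2N\otimes d+\alpha_3d\otimes N+\alpha_4A+\alpha_5Ad\otimes d+\alpha_6d\otimes Ad,
$$
and $\gamma_1=\alpha_3-\alpha_2$, $\gamma_2=\alpha_6-\alpha_5$. We assume throughout that
$$
\begin{gathered}
k_1,k_2,k_3>0,\qquad \gamma_1>0,\qquad \alpha_4>0,\qquad 2\alpha_1+3\alpha_4+2\alpha_5+2\alpha_6>0,\\
4\gamma_1(2\alpha_4+\alpha_5+\alpha_6)>(\alpha_2+\alpha_3+\gamma_2)^2 .
\end{gathered}\tag{1.2}
$$
The conditions on the $\alpha_i$ say exactly that the dissipation is positive definite (see Section 7). Parodi's relation is not required.

The system is invariant under
$$
(u,d)(t,x)\mapsto\big(\ell u(\ell^2t,\ell x),\,d(\ell^2t,\ell x)\big),\qquad \ell>0.\tag{1.3}
$$
Thus $U=(u,\nabla d)$ scales like a Navier–Stokes velocity, and $\dot H^{1/2}\subset L^3\subset\mathrm{BMO}^{-1}$ are critical spaces for it. For the Navier–Stokes equations, Koch and Tataru [KT] proved well-posedness for small data in $\mathrm{BMO}^{-1}$. The problem is ill-posed in the larger space $\dot B^{-1}_{\infty,\infty}$ [BP].

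We begin with what is known for Lin's simplified model [Li], which couples the Navier–Stokes equations to the harmonic map flow. Global weak solutions in two dimensions were constructed in [LLW]. Hineman and Wang [HW] treated three-dimensional data with small uniformly local $L^3$ norm. C. Wang [W] reached the endpoint $\mathrm{BMO}^{-1}\times\mathrm{BMO}$ in 2011, using the fact that this model is semilinear. Recently Yang [Y] obtained a Koch–Tataru theorem for a model of active nematics.

The physical system (1.1) is quasilinear, since both the viscosity and the elastic operator depend on $d$. Its two-dimensional weak solutions were studied in [HX, HLW, WW, LTX]. In three dimensions, well-posedness for regular data was proved in [WZZ, HP] for equal Frank constants and in [WW] for general ones. De Anna and Liu [DL] treated small perturbations of a constant state in Besov spaces, including thermal effects. Hong and Mei [HM] extended the uniformly local $L^3$ theory to unequal Frank constants, without the anisotropic Leslie stress, and proved uniqueness for data of finite energy.

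These results for quasilinear models all require at least $\nabla d_0\in L^2_{\rm loc}$. To the best of our knowledge, the analogue of Wang's theorem for (1.1) has remained open, even for equal Frank constants. We prove it here under (1.2).

### 1.1. Functional setting and main results

We work on $\mathbb R^n$ with $n\ge2$; for (1.1), $n=3$. Let $0<T\le\infty$ and $\mathcal C(x,R)=(0,R^2)\times B_R(x)$. Denote by $[\,\cdot\,]_{1/2}$ the spatial Hölder seminorm of order $1/2$. Set
$$
\|U\|_{V_T}=\sup_{x,\ R^2<T}\Big(R^{-n}\iint_{\mathcal C(x,R)}|U|^2\Big)^{1/2},\qquad
\|U\|_{E_T}=\sup_{t<T}t^{1/2}\|U(t)\|_{L^\infty}+\|U\|_{V_T}.
$$
The second norm is that of [KT]. We also use the Banach spaces with norms
$$
\begin{aligned}
\|U\|_{X_T}&=\|U\|_{E_T}+\sup_{t<T}t^{3/4}[U(t)]_{1/2},\\
\|e\|_{Y_T}&=\sup_{t<T}\|e(t)\|_{L^\infty}+\sup_{t<T}t^{1/4}[e(t)]_{1/2},\\
\|H\|_{Z_T}&=\sup_{t<T}t\|H(t)\|_{L^\infty}+\sup_{x,\ R^2<T}R^{-n}\iint_{\mathcal C(x,R)}|H|.
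\end{aligned}
$$
The space $Y_T$ is an algebra, and
$$
\|eU\|_{X_T}\le\|e\|_{Y_T}\|U\|_{X_T},\qquad \|U\otimes U'\|_{Z_T}\le\|U\|_{E_T}\|U'\|_{E_T}.\tag{1.4}
$$

Let $f_{x,R}$ be the mean of $f$ over $B_R(x)$. For $0<b\le\infty$, define
$$
\|u_0\|_{\mathrm{BMO}_b^{-1}}=\|e^{t\Delta}u_0\|_{E_{b^2}},\qquad
[f]_{\mathrm{BMO}_b}=\sup_{x,\ R<b}\Big(\frac1{|B_R|}\int_{B_R(x)}|f-f_{x,R}|^2\Big)^{1/2},
$$
$$
\|(u_0,d_0)\|_b=\|u_0\|_{\mathrm{BMO}^{-1}_b}+[d_0]_{\mathrm{BMO}_b}.
$$
The case $b=\infty$ gives $\mathrm{BMO}^{-1}\times\mathrm{BMO}$. The data lie in $\mathrm{VMO}^{-1}\times\mathrm{VMO}$ if $\|(u_0,d_0)\|_b\to0$ as $b\to0$.

Since $N\perp d$, the director equation is equivalent to
$$
N=\gamma_1^{-1}(I-d\otimes d)(h-\gamma_2Ad).
$$
With this expression for $N$ and the Leray projection $\mathbb P$, system (1.1) becomes
$$
\partial_tu=\mathbb P\operatorname{div}\Sigma[u,d],\qquad\operatorname{div}u=0,\qquad\partial_td=\Theta[u,d],\tag{1.5}
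$$
where $\Sigma=\sigma^L+\sigma^E-u\otimes u$ and $\Theta=N+\Omega d-u\cdot\nabla d$.

Both $\Sigma$ and $\Theta$ are sums of terms $\phi(d)\nabla U$ and $\phi(d)U\otimes U$. If $U(t)$ is bounded, then $d(t)$ is Lipschitz, and we read $\phi(d)\partial_kU$ as $\partial_k(\phi(d)U)-\partial_k(\phi(d))U$. The operator $\mathbb P\partial_j$ acts on bounded functions by duality.

A *solution on $(0,T)$* is a pair $(u,d)\in C([0,T);\mathcal S')$ which takes the initial data, satisfies (1.5) in distributions, and has $|d|=1$ and $U\in E_\tau$ for all $\tau<T$.

**Theorem 1.1.** *Assume (1.2). There are constants $\varepsilon_0,\varepsilon_1,C,C_k>0$, depending only on the material coefficients, with the following property. Let $0<b<\infty$ and $T=b^2$. Let $u_0$ be divergence free, let $d_0:\mathbb R^3\to\mathbb S^2$ be measurable, and suppose that $\delta:=\|(u_0,d_0)\|_b\le\varepsilon_0$.*

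*(i) System (1.1) has a solution on $(0,T)$ which is smooth for $t>0$ and satisfies*
$$
\|U\|_{X_T}+\|d-e^{t\Delta}d_0\|_{Y_T}\le C\delta\le\varepsilon_1,\qquad
\|\nabla^kU(t)\|_{L^\infty}\le C_k\delta\,t^{-\frac{k+1}2}.\tag{1.6}
$$

*(ii) Every solution $(u',d')$ with the same data and with $\|U'\|_{E_\tau}\le\varepsilon_1$ for some $\tau>0$ coincides with it.*

*(iii) The solutions issued from two such data satisfy*
$$
\|U-U'\|_{X_T}+\|d-d'\|_{Y_T}\le C\big(\|u_0-u_0'\|_{\mathrm{BMO}_b^{-1}}+\|d_0-d_0'\|_{L^\infty}\big).
$$

*In particular, these conclusions hold with some $T>0$ for arbitrary data in $\mathrm{VMO}^{-1}\times\mathrm{VMO}$.*

For small data the solution is global, with no condition on the energy or on the behavior at spatial infinity.

**Theorem 1.2.** *If $\|u_0\|_{\mathrm{BMO}^{-1}}+[d_0]_{\mathrm{BMO}}\le\varepsilon_0$, then (i)–(iii) hold with $b=T=\infty$. If in addition $u_0$ and $d_0$ are homogeneous of degrees $-1$ and $0$, the solution is self-similar.*

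**Remark 1.1.** One has $\|(u_0,d_0)\|_b\le C\sup_x\|(u_0,\nabla d_0)\|_{L^3(B_b(x))}$, so the classes of data in [HW, HM] are included. Theorem 1.2 also applies, for small $\varepsilon>0$, to
$$
d_0(x)=\big(\cos(\varepsilon\log|x_1|),\ \sin(\varepsilon\log|x_1|),\ 0\big).
$$
This director is not in $W^{1,1}_{\rm loc}$, and its $L^\infty$ distance from every continuous map is at least $1$.

**Remark 1.2.** Suppose that $U$ is bounded on compact subintervals of $[0,T^*)$ and becomes unbounded at $T^*<\infty$. Then (i) and (ii) give $\|(u,d)(t)\|_{\sqrt{T^*-t}}>\varepsilon_0$ for every $t<T^*$.

Both theorems follow from a result on systems for $u\in\mathbb R^n$ and $d\in\mathbb R^m$ of the form
$$
\begin{cases}
\partial_tu=\mathbb P\operatorname{div}\big(a_1(d)\nabla U+q_1(d)(U,U)\big),\qquad\operatorname{div}u=0,\\
\partial_td=a_2(d)\nabla U+q_2(d)(U,U).
\end{cases}\tag{1.7}
$$
Here $a_i(z)$ is linear and $q_i(z)$ is bilinear. Both are smooth in $z\in\mathbb R^m$ and bounded with all their derivatives. Solutions are defined as above, with $d\in L^\infty$ in place of $|d|=1$.

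We call (1.7) *parabolic at $z$* if $\operatorname{Re}\zeta<0$ for every nonzero solution $e^{\zeta t+i\xi\cdot x}(\hat u,\hat d)$, $\xi\in\mathbb R^n\setminus\{0\}$, of its linearization at the constant state $(0,z)$.

**Theorem 1.3.** *Let (1.7) be parabolic at every point of a compact set $K\subset\mathbb R^m$. Then the conclusions of Theorem 1.1 hold for (1.7), for measurable $d_0:\mathbb R^n\to K$ and all $0<b\le\infty$. The constants depend only on $n$, $K$ and the coefficients. Moreover, $\operatorname{dist}(d,K)\le C\delta$, and $d(t)\to d_0$ in $L^1_{\rm loc}$ as $t\to0$.*

**Remark 1.3.** Taking the heat equation for $u$ and $u_0=0$, Theorem 1.3 covers Petrovskii parabolic systems $\partial_td=a(d)\nabla^2d+q(d)(\nabla d,\nabla d)$. For example, the Ricci–DeTurck flow on $\mathbb R^n$ exists globally if $M^{-1}I\le g_0\le MI$ and $[g_0]_{\mathrm{BMO}}\le\varepsilon(n,M)$. Koch and Lamm [KL] proved this when $\|g_0-I\|_{L^\infty}$ is small.

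### 1.2. Ideas and outline

The quasilinear terms can be treated as perturbations, as in [KL], when $d$ is uniformly close to a constant. Remark 1.1 shows that this may fail in every neighborhood of a point.

We use instead the method by which Hu, Nguyen, Shao, Wei, Zhang and Zhang [HNSWZZ], building on [CHN], handle a variable density in Koch–Tataru spaces. One writes Duhamel's formula for every frozen value of the coefficient, and chooses that value only after fixing the point or the Carleson box at which the solution is measured. In [HNSWZZ] the initial density is $C^1$, so the freezing error gains a power of $T$. Here the coefficient is critical, and no such gain is available.

For pointwise bounds we freeze $\bar d=e^{t\Delta}d_0$ at the space-time point of evaluation. On a box $\mathcal C(x_0,R)$ we freeze it at the mean $z=(d_0)_{x_0,R}$. Although $\bar d-z$ is not uniformly small on the box, Carleson's embedding theorem gives
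$$
\iint_{\mathcal C(x_0,R)}|\bar d-z|^2|w|^2\le C\,[d_0]^2_{\mathrm{BMO}_b}R^n\|w\|_{V_T}^2 .
$$
This inequality replaces the power of $T$. It plays the role that small mean oscillation plays in the $L^p$ theory of [CFL].

These estimates are scale invariant, so they hold for $T=\infty$. The method of continuity turns them into the invertibility of a linear operator. A contraction argument then gives both existence and uniqueness.

Section 2 contains the integral formulation and the basic bounds on the kernels and on $\bar d$. Sections 3 and 4 treat the constant coefficient terms and the freezing errors. Theorem 1.3 is proved in Section 5, and Theorems 1.1 and 1.2 in Section 6. The appendix verifies parabolicity for the Ericksen–Leslie system.

## 2. Preliminaries

Sections 2–5 are set in the framework of Theorem 1.3. All constants are independent of $b$, $T=b^2$ and the data.

Moving one derivative off $U$ by the Leibniz rule, we write the equation for $d$ as
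$$
\partial_td-\Delta d=\partial_k(\beta^k(d)U)+q(d)(U,U).\tag{2.1}
$$
We do the same in the equation for $u$, use $\Delta u=\mathbb P\Delta u$, and adjoin the gradient of (2.1). With $\mathcal P=\operatorname{diag}(\mathbb P,I)$, this gives
$$
\partial_tU-\Delta U=\mathcal P\partial_j\partial_k(\mathsf B^{jk}(d)U)+\mathcal P\partial_jQ^j(d)(U,U).\tag{2.2}
$$
The new coefficients are again bounded with all derivatives. For any pair $U=(u,G)$, even if $G\ne\nabla d$, the $G$-component of the right side of (2.2) is by construction the gradient of the right side of (2.1).

Put $\Lambda(D)F=\mathcal P\partial_j\partial_kF^{jk}$ and
$$
\mathcal MF=\int_0^te^{(t-s)\Delta}\Lambda(D)F\,ds,\qquad
\mathcal NH=\int_0^te^{(t-s)\Delta}\mathcal P\partial_jH^j\,ds,
$$
$$
\mathcal J(F,H)=\int_0^te^{(t-s)\Delta}(\partial_kF^k+H)\,ds.
$$
Let $U_0=(u_0,\nabla d_0)$ and $\bar d=e^{t\Delta}d_0$.

**Lemma 2.1.** *Let $d$ be bounded and $U=(u,G)\in E_T$. Then $(u,d)$ is a solution of (1.7) with $G=\nabla d$ if and only if*
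$$
\begin{aligned}
U&=e^{t\Delta}U_0+\mathcal M(\mathsf B(d)U)+\mathcal N(Q(d)(U,U)),\\
d&=\bar d+\mathcal J\big(\beta(d)U,\,q(d)(U,U)\big).
\end{aligned}\tag{2.3}
$$

*Proof.* The sources are integrable on $(0,t)\times B_1(x)$, uniformly in $x$. For $\psi\in\mathcal S$, the function $\mathcal P\partial_je^{s\Delta}\psi$ and its derivatives are $O((1+|x|)^{-n-1})$, uniformly for bounded $s$. Hence the integrals in (2.3) are continuous in $t$ with values in $\mathcal S'$ and vanish at $t=0$.

Given a solution, apply Duhamel's formula on $[s,t]$, where the sources are bounded, and let $s\to0$. This gives (2.3). Conversely, (2.3) implies $\operatorname{div}u=0$ and $G=\nabla d$, by the structure of (2.2). It also gives the initial condition and (2.1)–(2.2), hence (1.7). ∎

For $\theta\in[0,1]$ and $z\in\mathbb R^m$, the frozen symbol is
$$
S_{\theta,z}(\xi)=-|\xi|^2I+\theta\Lambda(\xi)\mathsf B(z).
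$$
Fix $\varphi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ with $\sum_{\lambda\in2^{\mathbb Z}}\varphi(\xi/\lambda)=1$ for $\xi\ne0$, and let $\dot\Delta_\lambda=\varphi(D/\lambda)$. Define
$$
\Gamma_\lambda(t,\cdot)=\mathcal F^{-1}\big(\varphi(\xi/\lambda)\,e^{tS_{\theta,z}(\xi)}\Lambda(\xi)\big).
$$

**Proposition 2.1.** *There are a compact neighborhood $K'$ of $K$, on which (1.7) is parabolic, and $c>0$ such that, uniformly for $\theta\in[0,1]$ and $z\in K'$,*
$$
|e^{tS_{\theta,z}(\xi)}|\le Ce^{-ct|\xi|^2},\qquad
|\Gamma_\lambda(t,x)|\le\frac{C\lambda^{n+2}e^{-ct\lambda^2}}{(1+\lambda|x|)^{n+3}}.\tag{2.4}
$$
*Moreover, $\int\Gamma_\lambda(t,x)\,dx=0$ and $\sum_\lambda|\Gamma_\lambda(t,x)|\le C|x|^{-n-2}$.*

*Proof.* The range of $\Lambda(\xi)\mathsf B(z)$ lies in
$$
\mathcal E_\xi=\{(\hat u,\,i\hat d\otimes\xi):\ \xi\cdot\hat u=0,\ \hat d\in\mathbb C^m\}.
$$
So $S_{1,z}(\xi)$ preserves $\mathcal E_\xi$, where it is the symbol of the linearized system. On the quotient by $\mathcal E_\xi$ it acts as $-|\xi|^2$. Thus parabolicity at $z$ means that all eigenvalues of $S_{1,z}(\xi)$, $|\xi|=1$, have negative real part. By continuity this holds on a compact neighborhood $K'$ of $K$. It also holds for $S_{\theta,z}=\theta S_{1,z}-(1-\theta)|\xi|^2I$.

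For $\xi\in\operatorname{supp}\varphi$, all these eigenvalues are therefore enclosed by one contour in the open left half-plane. Cauchy's formula gives $|\partial_\xi^\alpha e^{tS_{\theta,z}(\xi)}|\le C_\alpha e^{-ct}$ there. Integration by parts proves the kernel bound for $\lambda=1$, and homogeneity gives (2.4). The last two assertions follow from $\varphi(0)=0$ and by summation. ∎

For $F\in L^1_{\rm loc}([0,T);L^\infty)$, set
$$
\mathcal M_{\theta,z}F(t)=\sum_\lambda\int_0^t\Gamma_\lambda(t-s)*F(s)\,ds.
$$
The term of index $\lambda$ has frequencies of size $\lambda$ and is $O(\lambda^2)$ in $L^\infty$. Hence the series converges in $\mathcal S'$, and that term equals $\dot\Delta_\lambda\mathcal M_{\theta,z}F$. Note that $\mathcal M_{0,z}=\mathcal M$.

**Lemma 2.2 (Freezing).** *Let $g$ be measurable with values in $\mathbb R^m$, and let $w,F\in L^1_{\rm loc}([0,T);L^\infty)$ satisfy*
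$$
w=\mathcal M\big(\theta\mathsf B(g)w+F\big),\qquad\theta\in[0,1].\tag{2.5}
$$
*Then, for every $z\in K'$,*
$$
w=\mathcal M_{\theta,z}F+\theta\,\mathcal M_{\theta,z}\big((\mathsf B(g)-\mathsf B(z))w\big).\tag{2.6}
$$

*Proof.* The block $w_\lambda=\dot\Delta_\lambda w$ vanishes at $t=0$ and solves
$$
\partial_tw_\lambda=S_{\theta,z}(D)w_\lambda+\Lambda(D)\dot\Delta_\lambda\big(F+\theta(\mathsf B(g)-\mathsf B(z))w\big).
$$
On bounded functions with spectrum in a fixed annulus, $S_{\theta,z}(D)$ is a bounded operator. Variation of constants shows that the two sides of (2.6) have the same blocks. Each side is the sum of its blocks, the left one by (2.5). ∎

We next consider the heat extension of a BMO function. The estimates (2.8) are classical and are used in the same way in [W]. We need Carleson's embedding theorem [S, Chapter II, §2]: if a measure $\mu\ge0$ satisfies $\mu(\mathcal C(x,r))\le Mr^n$ for all $x$ and $r$, then
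$$
\iint|e^{t\Delta}f|^2\,d\mu\le CM\|f\|_{L^2}^2.
$$

**Proposition 2.2.** *Let $f$ be bounded, $[f]_{\mathrm{BMO}_b}\le\delta$ and $\bar f=e^{t\Delta}f$. For $R<b$ and $x,y\in\mathbb R^n$,*
$$
|f_{y,R}-f_{x,R}|\le C\delta(1+|x-y|/R),\tag{2.7}
$$
$$
|\bar f(R^2,x)-f_{x,R}|+\|\nabla\bar f\|_{X_T}+\sup_{t<T}t\|\partial_t\bar f(t)\|_{L^\infty}\le C\delta,\tag{2.8}
$$
$$
\iint_{\mathcal C(x,R)}|\bar f-f_{x,R}|^2|w|^2\le C\delta^2R^n\|w\|_{V_T}^2.\tag{2.9}
$$

*Proof.* Means over two balls of radius $R$ with centers at distance at most $R$ differ by at most $C\delta$. A chain of such balls gives (2.7), and therefore
$$
\Big(R^{-n}\int_{B_R(y)}|f-f_{x,R}|^2\Big)^{1/2}\le C\delta(1+|x-y|/R).\tag{2.10}
$$
Integrating $f-f_{x,R}$ against the heat kernel at time $R^2$ and against its derivatives, we find
$$
|\bar f(R^2,x)-f_{x,R}|+R|\nabla\bar f(R^2,x)|+R^2|\nabla^2\bar f(R^2,x)|\le C\delta.
$$
This proves (2.8), except for the $V_T$ norm.

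Now write $f-f_{x,R}=f_1+f_2$, where $f_1$ is the restriction to $B_{2R}(x)$. By (2.10), $\|f_1\|_{L^2}^2\le C\delta^2R^n$. For $t\le R^2$, the heat kernel and $R$ times its gradient are bounded by $CR^2|\cdot|^{-n-2}$. So (2.10) also gives
$$
|e^{t\Delta}f_2|+R|\nabla e^{t\Delta}f_2|\le C\delta\qquad\text{on }\mathcal C(x,R).
$$
Since $\int_0^\infty\|\nabla e^{t\Delta}f_1\|_{L^2}^2dt=\frac12\|f_1\|_{L^2}^2$, we obtain $\|\nabla\bar f\|_{V_T}\le C\delta$.

Finally, the measure $|w|^2\mathbf 1_{\mathcal C(x,R)}\,dy\,dt$ satisfies the Carleson condition at all radii, with $M=\|w\|_{V_T}^2$. The embedding theorem for $f_1$ and the pointwise bound for $f_2$ give (2.9). ∎

In particular, if $d_0$ takes values in $K$ and $\|(u_0,d_0)\|_b=\delta$, then
$$
\operatorname{dist}((d_0)_{x,R},K)\le\delta,\quad\operatorname{dist}(\bar d,K)\le C\delta,\quad\|\bar d\|_{Y_T}\le C,\quad\|e^{t\Delta}U_0\|_{X_T}\le C\delta.\tag{2.11}
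$$
The Hölder bound for $e^{t\Delta}u_0$ follows by writing $e^{t\Delta}=e^{t\Delta/2}e^{t\Delta/2}$. From now on $\delta\le1$ is so small that $\bar d$ and the means $(d_0)_{x,R}$, $R<b$, take values in $K'$.

## 3. Estimates for constant coefficient terms

Set $m_\lambda(t)=t^{-3/4}\lambda^{-1/2}\min\{1,t\lambda^2\}$. Splitting the integral at $t/2$ gives, for each $c>0$,
$$
\int_0^t\lambda^{3/2}e^{-c(t-s)\lambda^2}s^{-3/4}\,ds\le Cm_\lambda(t).\tag{3.1}
$$
If $f=\sum_\lambda\dot\Delta_\lambda f$, then summation and Bernstein's inequality give
$$
t^{1/2}\|f\|_{L^\infty}+t^{3/4}[f]_{1/2}\le C\sup_\lambda\frac{\|\dot\Delta_\lambda f\|_{L^\infty}}{m_\lambda(t)}.\tag{3.2}
$$

**Proposition 3.1.** *Let $\theta\in[0,1]$ and $z\in K'$. For $F\in X_T$,*
$$
\|\dot\Delta_\lambda\mathcal M_{\theta,z}F(t)\|_{L^\infty}\le Cm_\lambda(t)\|F\|_{X_T}.\tag{3.3}
$$
*For $F\in E_T$, $R^2<T$ and $x_k=x_0+Rk/\sqrt n$,*
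$$
\iint_{\mathcal C(x_0,R)}|\mathcal M_{\theta,z}F|^2\le C\sum_{k\in\mathbb Z^n}(1+|k|)^{-n-2}\iint_{\mathcal C(x_k,R)}|F|^2.\tag{3.4}
$$
*Consequently $\mathcal M$ is bounded on $X_T$.*

*Proof.* Since $\Gamma_\lambda$ has mean zero, (2.4) gives
$$
\|\Gamma_\lambda(t-s)*F(s)\|_{L^\infty}\le[F(s)]_{1/2}\int|\Gamma_\lambda(t-s,y)||y|^{1/2}dy
\le C\lambda^{3/2}e^{-c(t-s)\lambda^2}s^{-3/4}\|F\|_{X_T}.
$$
Thus (3.3) follows from (3.1).

For (3.4), let $F_1=F\mathbf 1_{B_{2R}(x_0)}$ and $F_2=F-F_1$. We have
$$
|\mathcal F(\mathcal M_{\theta,z}F_1)(t,\xi)|\le C\int_0^t|\xi|^2e^{-c(t-s)|\xi|^2}|\widehat{F_1}(s,\xi)|\,ds.
$$
Young's inequality in time and Plancherel's theorem bound $\mathcal M_{\theta,z}F_1$ by $F_1$ in $L^2((0,R^2)\times\mathbb R^n)$.

Put $\chi(y)=(1+|y-x_0|/R)^{-n-2}$. On $\mathcal C(x_0,R)$, Proposition 2.1 and the Cauchy–Schwarz inequality give
$$
|\mathcal M_{\theta,z}F_2|^2\le C\Big(R^{-n-2}\int_0^{R^2}\!\!\int|F|\chi\Big)^2\le CR^{-n-2}\int_0^{R^2}\!\!\int|F|^2\chi.
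$$
Integrate over the box and cover $\mathbb R^n$ by the balls $B_R(x_k)$ to obtain (3.4). The last assertion follows from (3.2)–(3.4) with $\theta=0$. ∎

For the quadratic terms we use the linear estimate of Koch and Tataru [KT, Lemma 3.2]:
$$
\Big\|\int_0^te^{(t-s)\Delta}\mathbb P\operatorname{div}H\,ds\Big\|_{E_\infty}\le C\|H\|_{Z_\infty}.\tag{3.5}
$$

**Proposition 3.2.** *One has*
$$
\|\mathcal NH\|_{X_T}+\|\nabla\mathcal J(0,H)\|_{X_T}\le C\|H\|_{Z_T},\qquad
\|\mathcal J(F,H)\|_{Y_T}\le C\big(\|F\|_{E_T}+\|H\|_{Z_T}\big).
$$
*Moreover, $\mathcal J(F,H)(t)\to0$ in $L^1_{\rm loc}$ as $t\to0$.*

*Proof.* Extending $H$ by zero gives (3.5) for finite $T$. The estimate also holds without $\mathbb P$. Indeed, the symbol of $\mathbb P$ has trace $n-1$, so $(n-1)\partial_jf=\sum_i(\mathbb P\partial_j(f\mathbf e_i))_i$.

For the Hölder seminorm, write
$$
\mathcal NH(t)=e^{t\Delta/2}\mathcal NH(t/2)+\int_{t/2}^te^{(t-s)\Delta}\mathcal P\partial_jH^j\,ds,
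$$
and use $[e^{s\Delta}f]_{1/2}\le Cs^{-1/4}\|f\|_{L^\infty}$ and $[e^{s\Delta}\mathcal P\partial_jf]_{1/2}\le Cs^{-3/4}\|f\|_{L^\infty}$. The term $\nabla\mathcal J(0,H)$ is treated identically.

The bound for $\mathcal J(F,0)$ follows from
$$
\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi,\qquad\int_0^t(t-s)^{-3/4}s^{-1/2}ds=Ct^{-1/4}.
$$
Next, a covering by balls of radius $\sqrt t$ gives
$$
|\mathcal J(0,H)(t,x)|\le Ct^{-n/2}\int_0^{t/2}\!\!\int e^{-\frac{|x-y|^2}{4t}}|H|\,dy\,ds+\int_{t/2}^t\|H\|_{L^\infty}ds\le C\|H\|_{Z_T}.
$$
Interpolation with the gradient bound completes the $Y_T$ estimate.

For the last assertion, fix $\rho>0$, and let $F_1,H_1$ be the restrictions of $F,H$ to $B_{\rho+1}(0)$. The energy estimate and the $L^1$ estimate for the heat equation give
$$
\|\mathcal J(F_1,0)(t)\|_{L^2}\le\|F_1\|_{L^2((0,t)\times\mathbb R^n)},\qquad
\|\mathcal J(0,H_1)(t)\|_{L^1}\le\|H_1\|_{L^1((0,t)\times\mathbb R^n)}.
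$$
Both tend to zero. The remaining part is $O(t)$ on $B_\rho(0)$, because the kernels are bounded by $Ct|x-y|^{-n-3}$ for $t\le1$. ∎

## 4. Estimates for remainder terms

We now estimate the last term of (2.6). In the first proposition $\eta$ need not be small, and $w$ is not assumed to be Hölder continuous. Both facts will be used for uniqueness.

**Proposition 4.1.** *Let $g:(0,T)\times\mathbb R^n\to K'$ satisfy*
$$
|g(s,y)-g(t,x)|\le\eta\,s^{-1/4}\big(|x-y|^{1/2}+(t-s)^{1/4}\big),\qquad0<s\le t<T.\tag{4.1}
$$
*If $w\in E_T$ and $F\in X_T$ satisfy (2.5), then*
$$
\sup_{t<T}\Big(t^{1/2}\|w(t)\|_{L^\infty}+t^{3/4}[w(t)]_{1/2}\Big)\le C\|F\|_{X_T}+C\eta\|w\|_{E_T}.
$$

*Proof.* Fix $(t,x_0)$ and take $z=g(t,x_0)$ in (2.6). Apply $\dot\Delta_\lambda$ and evaluate at $(t,x_0)$. The first term is controlled by (3.3). By (2.4) and (4.1), the second is at most
$$
\begin{aligned}
&C\eta\|w\|_{E_T}\int_0^t\!\!\int|\Gamma_\lambda(t-s,y)|\big(|y|^{1/2}+(t-s)^{1/4}\big)s^{-3/4}\,dy\,ds\\
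&\qquad\le C\eta\|w\|_{E_T}\int_0^t\lambda^{3/2}e^{-\frac c2(t-s)\lambda^2}s^{-3/4}\,ds
\le C\eta\,m_\lambda(t)\|w\|_{E_T}.
\end{aligned}
$$
The constants do not depend on $z$. We may therefore take the supremum over $x_0$ and apply (3.2). ∎

The function $g=\bar d$ satisfies (4.1) with $\eta=C\delta^{1/2}$. Indeed, by (2.8) and the boundedness of $\bar d$,
$$
\begin{aligned}
|\bar d(t,y)-\bar d(t,x)|&\le C\min\{1,\delta t^{-1/2}|x-y|\}\le C\delta^{1/2}s^{-1/4}|x-y|^{1/2},\\
|\bar d(s,y)-\bar d(t,y)|&\le C\delta\log(t/s)\le C\delta s^{-1/4}(t-s)^{1/4}.
\end{aligned}
$$

**Proposition 4.2.** *If $w,F\in E_T$ satisfy (2.5) with $g=\bar d$, then*
$$
\|w\|_{V_T}\le C\|F\|_{V_T}+C\delta^{1/2}\|w\|_{V_T}.
$$

*Proof.* Fix $x_0$ and $R<b$, and take $z=(d_0)_{x_0,R}$ in (2.6). Since $\mathsf B$ is Lipschitz, (3.4) gives
$$
\iint_{\mathcal C(x_0,R)}|w|^2\le CR^n\|F\|_{V_T}^2+C\sum_k(1+|k|)^{-n-2}\iint_{\mathcal C(x_k,R)}|\bar d-z|^2|w|^2.
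$$
By (2.7) and (2.9), the last integral is at most $C\delta^2(1+|k|)^2R^n\|w\|_{V_T}^2$. It is also at most $CR^n\|w\|_{V_T}^2$, since $\bar d$ and $z$ lie in $K'$. Taking the geometric mean, we bound it by $C\delta(1+|k|)R^n\|w\|_{V_T}^2$. As $\sum_k(1+|k|)^{-n-1}<\infty$, the result follows on taking the supremum over all boxes. ∎

**Proposition 4.3.** *If $\delta$ is sufficiently small, the operator*
$$
\mathcal TU=U-\mathcal M(\mathsf B(\bar d)U)
$$
*is invertible on $X_T$, and $\|\mathcal T^{-1}\|\le C$.*

*Proof.* For $\theta\in[0,1]$, let $\mathcal T_\theta U=U-\theta\mathcal M(\mathsf B(\bar d)U)$. Since $\|\mathsf B(\bar d)\|_{Y_T}\le C$, these operators are bounded on $X_T$ by (1.4) and Proposition 3.1.

Given $U\in X_T$, put $v=\mathcal T_\theta U$. Then $w=U-v$ satisfies (2.5) with $g=\bar d$ and $F=\theta\mathsf B(\bar d)v$. Propositions 4.1 and 4.2 yield
$$
\|w\|_{X_T}\le C\|v\|_{X_T}+C\delta^{1/2}\|w\|_{X_T}.
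$$
For small $\delta$ we conclude that $\|U\|_{X_T}\le C\|\mathcal T_\theta U\|_{X_T}$, uniformly in $\theta$. Since $\mathcal T_0=I$, the method of continuity [GT, Theorem 5.2] shows that $\mathcal T_1$ is onto. ∎

## 5. Existence and uniqueness for quasilinear systems

*Proof of Theorem 1.3.* If $\phi$ is bounded with all derivatives, then $\|\phi(d)\|_{Y_T}\le C(1+\|d\|_{Y_T})$. Taylor's formula in the algebra $Y_T$ then shows that $d\mapsto\phi(d)$ is $C^\infty$ on $Y_T$, with derivatives bounded on bounded sets.

**Step 1. Existence.** For $(U,e)\in X_T\times Y_T$, put $d=\bar d+e$ and define $\Phi=(\Phi_1,\Phi_2)$ by
$$
\begin{aligned}
\Phi_1(U,e)&=\mathcal T^{-1}\Big[e^{t\Delta}U_0+\mathcal M\big((\mathsf B(d)-\mathsf B(\bar d))U\big)+\mathcal N\big(Q(d)(U,U)\big)\Big],\\
\Phi_2(U,e)&=\mathcal J\big(\beta(d)U,\,q(d)(U,U)\big).
\end{aligned}
$$
Its fixed points are exactly the solutions of (2.3) in this space.

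Suppose that $U,U',e,e'$ have norms at most $r\le1$. By (1.4) and Propositions 3.1, 3.2 and 4.3, there is $C_*\ge1$ such that
$$
\begin{aligned}
\|\Phi_1(U,e)-\Phi_1(U',e')\|_{X_T}&\le C_*r\big(\|U-U'\|_{X_T}+\|e-e'\|_{Y_T}\big),\\
\|\Phi_2(U,e)-\Phi_2(U',e')\|_{Y_T}&\le C_*\big(\|U-U'\|_{X_T}+r\|e-e'\|_{Y_T}\big).
\end{aligned}
$$
Give $X_T\times Y_T$ the norm $4C_*\|U\|_{X_T}+\|e\|_{Y_T}$, and let $\mathcal B$ be its closed ball of radius $r=1/(10C_*^2)$ about the origin. Then $\Phi$ has Lipschitz constant at most $1/2$ on $\mathcal B$.

By (2.11), $\Phi(0,0)=(\mathcal T^{-1}e^{t\Delta}U_0,0)$ has norm at most $C\delta$. For small $\varepsilon_0$, therefore, $\Phi$ has a unique fixed point in $\mathcal B$, and its norm is at most $C\delta$. By Lemma 2.1 it is a solution. Moreover, (2.11) gives $\operatorname{dist}(d,K)\le C\delta$, and Proposition 3.2 gives $d(t)\to d_0$ in $L^1_{\rm loc}$.

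**Step 2. Smoothness.** We use Angenent's parameter argument [A], as in [KL]. By restriction to a shorter interval and the scaling (1.3), it suffices to bound $\nabla^kU(t)$ for $T=1$ and $1/2\le t<1$.

For $|\omega|\le1$, let $(U_\omega,d_\omega)(t,x)=(U,d)(t,x+t\omega)$ and $v(\omega)=(U_\omega,d_\omega-\bar d)$. On a box of radius $R<1$ the shift is at most $R$, so $\|U_\omega\|_{X_1}\le C\delta$. Step 1 and the bound $|\nabla\bar d|\le C\delta t^{-1/2}$ give $\|d_\omega-\bar d\|_{Y_1}\le C\delta$. Thus $v(\omega)$ lies in the interior of $\mathcal B$ if $\varepsilon_0$ is small.

The translated functions have the same initial data. They satisfy (2.1)–(2.2) with the additional terms $\omega\cdot\nabla d_\omega$ and $\omega\cdot\nabla U_\omega$. As in Lemma 2.1, $v(\omega)$ is a fixed point of
$$
\Phi^\omega(U,e)=\Phi(U,e)+\big(\mathcal T^{-1}[\omega\cdot\nabla\mathcal J(0,U)],\ \mathcal J(0,G\omega)\big),\qquad U=(u,G).
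$$
Since $\|U\|_{Z_1}\le C\|U\|_{E_1}$, the added linear operator has norm at most $C|\omega|$. For small $\omega$, the map $\Phi^\omega$ has Lipschitz constant at most $3/4$ on $\mathcal B$, and it is jointly smooth in $(\omega,U,e)$. By the implicit function theorem and uniqueness in $\mathcal B$, $v$ is smooth near $\omega=0$.

Differentiate the identity $v=\Phi^\omega(v)$. This expresses $(I-D\Phi^\omega)\partial_\omega^\alpha v$ as a sum of bounded multilinear terms, each containing $v$ or one of its lower derivatives as a factor. By induction, $\partial_\omega^\alpha v(0)$ has norm at most $C_\alpha\delta$. Its first component is $t^{|\alpha|}\partial_x^\alpha U$, which proves the derivative bounds in (1.6). Smoothness in time follows from (2.1)–(2.2), since $\mathcal P\partial_j$ preserves the class of functions bounded with all derivatives.

**Step 3. Uniqueness.** First let $(u',d')$ be a solution with the same data and $\|U'\|_{E_T}\le\varepsilon_1\le1$. By (2.3) and Proposition 3.2, $\|d'-\bar d\|_{Y_T}\le C\varepsilon_1$. Hence $d'$ takes values in $K'$ when $\varepsilon_0$ and $\varepsilon_1$ are small.

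For $s\le t\le2s$, Duhamel's formula for (2.1) on $[s,t]$ and the bound $|\nabla d'(s)|\le s^{-1/2}$ give
$$
\|d'(t)-d'(s)\|_{L^\infty}\le Cs^{-1/2}(t-s)^{1/2}+Cs^{-1}(t-s)\le Cs^{-1/4}(t-s)^{1/4}.
$$
For $t>2s$ the final bound holds because $d'$ is bounded. Since also $\|d'\|_{Y_T}\le C$, the function $g=d'$ satisfies (4.1) with $\eta=C$.

Put $v=e^{t\Delta}U_0+\mathcal N(Q(d')(U',U'))$, so that $\|v\|_{X_T}\le C(\delta+\varepsilon_1^2)$. Then $w=U'-v$ satisfies (2.5) with $\theta=1$, $g=d'$ and $F=\mathsf B(d')v$. Proposition 4.1 gives
$$
\|U'\|_{X_T}\le C(\delta+\varepsilon_1).
$$
Fix $\varepsilon_1$ small, and then $\varepsilon_0$ small, with $C\varepsilon_0\le\varepsilon_1$ for the constant in (1.6). Then $(U',d'-\bar d)$ is a fixed point of $\Phi$ in $\mathcal B$, so $(u',d')=(u,d)$.

Now assume only that $\|U'\|_{E_\tau}\le\varepsilon_1$ for some $\tau>0$. The argument above, on the shorter interval, shows that the two solutions agree near $t=0$. Let $t_0$ be the supremum of the times up to which they agree, and suppose that both exist beyond $t_0$.

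By continuity they agree at $t_0$, where $d(t_0)$ takes values in $K'$. Both $U$ and $U'$ are bounded near $t_0$. Hence $\|(u,d)(t_0)\|_\rho$ and the $E_{\rho^2}$ norms of both solutions, with time origin $t_0$, are $O(\rho)$. For small $\rho$, the first part of this step applies with $K'$ in place of $K$. The solutions then agree beyond $t_0$, a contradiction.

**Step 4. Dependence on the data.** For bounded $f$, Proposition 2.2 gives
$$
\|e^{t\Delta}f\|_{Y_T}+\|\nabla e^{t\Delta}f\|_{X_T}\le C\|f\|_{L^\infty}.
$$
If $\|d_0-d_0'\|_{L^\infty}>\varepsilon_0$, assertion (iii) follows from this and (1.6). Otherwise $v'=(U',d'-\bar d)$ has norm at most $C\varepsilon_0$, so it belongs to $\mathcal B$ for small $\varepsilon_0$. By (2.3),
$$
v'=\Phi(v')+\big(\mathcal T^{-1}e^{t\Delta}(U_0'-U_0),\ e^{t\Delta}(d_0'-d_0)\big).
$$
Subtract the equation for the fixed point $(U,d-\bar d)$. Since $\Phi$ is a $1/2$-contraction, (iii) follows. ∎

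## 6. Local and global existence for the Ericksen–Leslie system

To apply Theorem 1.3, we extend (1.5) off the sphere so that $|d|$ solves the heat equation. For $d\ne0$, write $r=|d|$ and $\nu=d/r$, and consider
$$
\partial_tu=\mathbb P\operatorname{div}\Sigma[u,\nu],\qquad\operatorname{div}u=0,\qquad\partial_td=r\,\Theta[u,\nu]+(\Delta r)\nu.\tag{6.1}
$$
By the chain rule, (6.1) has the form (1.7), with coefficients smooth for $d\ne0$. This computation remains valid in $H^{-1}_{\rm loc}$ when $u$ is bounded and $d$ is Lipschitz and bounded away from zero. Indeed, it uses only the first-order chain rule and the Leibniz rule with a Lipschitz factor. We multiply the coefficients by a cutoff in $C_c^\infty(\mathbb R^3\setminus\{0\})$ which equals $1$ for $1/2\le|d|\le2$.

**Lemma 6.1.** *Under (1.2), system (6.1) is parabolic at every $z\in\mathbb S^2$.*

This is proved in the appendix.

*Proof of Theorems 1.1 and 1.2.* Apply Theorem 1.3 with $K=\mathbb S^2$ and $0<b\le\infty$. For small $\varepsilon_0$, the resulting smooth solution has $1/2\le|d|\le2$, so it solves (6.1).

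Since $\Theta[u,\nu]\cdot\nu=0$, we have
$$
\partial_tr=\nu\cdot\partial_td=\Delta r.
$$
As $r$ is bounded, $r(t)=e^{(t-s)\Delta}r(s)$ for $0<s<t$. Moreover, $r(s)\to|d_0|=1$ in $L^1_{\rm loc}$ as $s\to0$. Hence $r\equiv1$, and $(u,d)$ solves (1.1), with $\nabla P=(I-\mathbb P)\operatorname{div}\Sigma$.

Conversely, every solution of (1.1) solves (6.1), because then $r=1$ and $\nu=d$. Thus (i)–(iii) follow from Theorem 1.3.

Finally, let $b=\infty$ and let the data be homogeneous. The scaling (1.3) preserves the data and the $E_\infty$ norm. By (ii), it preserves the solution. ∎

## 7. Appendix

### 7.1. The dissipation identity

We recall Leslie's computation [Le]. Fix $z\in\mathbb S^2$. Let $A$ be real, symmetric and traceless, let $\Omega$ be real and antisymmetric, and let $h\in\mathbb R^3$. Define
$$
N=\gamma_1^{-1}(I-z\otimes z)(h-\gamma_2Az),\tag{7.1}
$$
and let $\sigma^L$ be the Leslie stress with $d=z$. Since $\Omega z$ and $N$ are orthogonal to $z$,
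$$
\sigma^L:\Omega=-(\gamma_1N+\gamma_2Az)\cdot\Omega z=-h\cdot\Omega z,\qquad h\cdot N=\gamma_1|N|^2+\gamma_2N\cdot Az.
$$
Therefore
$$
\sigma^L:(A+\Omega)+h\cdot(\Omega z+N)=\mathcal D(A,N),\tag{7.2}
$$
where
$$
\mathcal D=\alpha_1(z\cdot Az)^2+\alpha_4|A|^2+(\alpha_5+\alpha_6)|Az|^2+(\alpha_2+\alpha_3+\gamma_2)N\cdot Az+\gamma_1|N|^2.
$$
Choose coordinates with $z=\mathbf e_3$. Let $a=A_{33}$ and $y=(A_{13},A_{23},0)$, and let $A'$ be the traceless part of $(A_{ij})_{i,j\le2}$. Then
$$
\begin{aligned}
\mathcal D={}&\big(\alpha_1+\tfrac32\alpha_4+\alpha_5+\alpha_6\big)a^2+\alpha_4|A'|^2\\
&+(2\alpha_4+\alpha_5+\alpha_6)|y|^2+(\alpha_2+\alpha_3+\gamma_2)N\cdot y+\gamma_1|N|^2.
\end{aligned}
$$
Thus the conditions on the $\alpha_i$ in (1.2) are equivalent to $\mathcal D(A,N)>0$ for $(A,N)\ne0$.

### 7.2. Proof of Lemma 6.1

Consider a nonzero mode $e^{\zeta t+i\xi\cdot x}(\hat u,\hat d)$ of the linearization of (6.1) at $(0,z)$. Write $\hat d=\rho z+w$ with $w\cdot z=0$. The normal component satisfies $\zeta\rho=-|\xi|^2\rho$. We may therefore assume that $\rho=0$ and $(\hat u,w)\ne0$.

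The remaining equations are
$$
\zeta\hat u=i\,\mathbb P(\xi)\sigma^L\xi,\qquad\xi\cdot\hat u=0,\qquad\zeta w=\Omega z+N.
$$
Here $A+\Omega=i\hat u\otimes\xi$, $N$ is given by (7.1), and $h=-Lw$, with the real symmetric matrix $L_{ik}=W_{G_{ij}G_{kl}}(z)\,\xi_j\xi_l$.

The term of $W$ containing $k_4$ vanishes on matrices of rank one. Hence, for real $v$,
$$
v\cdot Lv=k_1(\xi\cdot v)^2+k_2\big(z\cdot(\xi\times v)\big)^2+k_3|z\times(\xi\times v)|^2\ge\min\{k_1,k_2,k_3\}\,|\xi|^2|v|^2.
$$

Multiply the equation for $\hat u$ by $\overline{\hat u}$ and the equation for $w$ by $L\bar w$, and take real parts. Applying (7.2) to the real and imaginary parts of $(A,\Omega,h)$, we obtain
$$
\operatorname{Re}\zeta\,\big(|\hat u|^2+\bar w\cdot Lw\big)=-\mathcal D(\operatorname{Re}A,\operatorname{Re}N)-\mathcal D(\operatorname{Im}A,\operatorname{Im}N).
$$
If $\operatorname{Re}\zeta\ge0$, then $A=0$ and $N=0$. Since $|A|^2=\frac12|\xi|^2|\hat u|^2$, it follows that $\hat u=0$. By (7.1), $Lw$ is then parallel to $z$, so $\bar w\cdot Lw=0$ and $w=0$. This contradicts $(\hat u,w)\ne0$. ∎
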